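# A Short Derivation of a Random-Coding Bound for Unsourced Multiple Access With an Unknown Number of Users

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ngo, Lancho, Durisi, and Graell i Amat (2022) stated a bound on the misdetection (MD) and false-alarm (FA) probabilities of unsourced multiple access when the number of active users is random and unknown. Their receiver estimates this number and searches over an interval of list sizes. We give a short analysis of the same scheme. When the true number lies in the interval, we recover every term of their bound. When it does not, their proof has a gap: errors forced by the list size are treated as fixed in advance, although the decoder selects them. For this case, we use Gaussian concentration to prove their error-exponent expression with unchanged rates, a rescaled interference variance, and an additional tail term. We thus fall short of their theorem as stated, whose exact terms for this case we neither prove nor disprove.

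## I. Introduction

In massive random access, many devices send short packets without coordination. Polyanskiy [1] modeled this setting with a shared codebook and a receiver that returns an unordered list of messages. For a known number of active users, he derived a random-coding bound for the Gaussian multiple access channel (MAC).

Ngo *et al.* [2] considered a random and unknown number of users. Their main result [2, Th. 1] bounds the MD and FA probabilities by sums over the true number $K$ and its estimate $K'$. The proof treats a special case by an error-exponent argument and a dependence-testing (DT) argument, and then extends both. Liu *et al.* [3] adapted it to users with separate codebooks. Gao *et al.* [4] derived a related bound for fading channels.

We call $(K,K')$ *matched* if $K$ is among the list sizes that the receiver searches, and *mismatched* otherwise. For a mismatched pair, some MDs or FAs are unavoidable. These are the *initial* errors of [2], where their identities are fixed by an appeal to symmetry. As we show in Section IV, that step is not valid.

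*Contributions:* We analyze the scheme of [2] in a single pass, with the following outcome.

- For matched pairs, we obtain all terms of [2, Th. 1] at full strength. This takes only Jensen's inequality, Markov's inequality, and the completion of a square.
- For mismatched pairs, we view the decoder's choice of initial errors as a Lipschitz perturbation of its metric. At the optimal Chernoff parameter, this perturbation enters as an odd function of a Gaussian vector. One concentration inequality then controls it, without increasing the rates in the exponent. The resulting terms can be larger than those stated in [2].

The scheme and the form of the bound are from [2]. The nested use of Gallager's $\rho$-trick [5] and the DT argument [6] follow [1]. Counting all possible initial errors, as two of our terms do, is close to the approach in [4]. Splitting a Gaussian pair into its sum and difference is a standard device, akin to the Maurey–Pisier rotation argument [7]. We are not aware of an earlier use of it for this problem.

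*Paper Outline:* Section II gives the model and Section III the bound. Section IV explains the gap in [2] and what is left open. Section V concludes, and the Appendix contains the proof.

*Notation:* We write $[m:n]=\{m,\dots,n\}$, $[n]=[1:n]$, and $x^+=\max\{x,0\}$, and we set $0/0=0$. The proper Gaussian law on $\mathbb C^n$ with mean $\mathbf m$ and covariance $v\mathbf I_n$ is $\mathcal{CN}(\mathbf m,v)$. The density of $\mathcal{CN}(\mathbf 0,v)$ is $\varphi_v$. The upper incomplete Gamma function is $\Gamma(\cdot,\cdot)$.

## II. Random-Access Channel

There are $\mathsf K_{\rm a}\sim P_{\mathsf K_{\rm a}}$ active users, with independent messages uniform on $[M]$. The receiver does not know $\mathsf K_{\rm a}$ and observes
$$\mathbf y=\sum_{i=1}^{\mathsf K_{\rm a}}\mathbf x_i+\mathbf z,$$
where $\|\mathbf x_i\|^2\le nP$ and $\mathbf z\sim\mathcal{CN}(\mathbf 0,1)$ is independent noise.

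**Definition 1 (Random-access code [2]).** An $(M,n,\epsilon_{\rm MD},\epsilon_{\rm FA})$ code consists of an encoder common to all users and a decoder that outputs a set $\widehat{\mathcal W}\subset[M]$. Both may depend on shared randomness that is independent of the activity, the messages, and the noise. With $\mathcal W$ the set of transmitted messages, it is required that
$$\mathbb E\left[\frac{|\mathcal W\setminus\widehat{\mathcal W}|}{|\mathcal W|}\right]\le\epsilon_{\rm MD},\qquad \mathbb E\left[\frac{|\widehat{\mathcal W}\setminus\mathcal W|}{|\widehat{\mathcal W}|}\right]\le\epsilon_{\rm FA}.\tag{1}$$

## III. Random-Coding Bound

### A. The Scheme and the Bound Stated in [2]

Fix $0<P'<P$ and integers $r\ge0$ and $0\le K_\ell\le K_u\le M$. The shared randomness is a codebook of independent vectors $\mathbf c_1,\dots,\mathbf c_M\sim\mathcal{CN}(\mathbf 0,P')$. Message $w$ is sent as $\mathbf c_w$ if $\|\mathbf c_w\|^2\le nP$, and as $\mathbf 0$ otherwise. Let $c(\mathcal A)=\sum_{i\in\mathcal A}\mathbf c_i$.

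The receiver finds the maximizer $K'$ of a metric $m(\mathbf y,\cdot)$ on $[K_\ell:K_u]$. It sets $\underline K=\max\{K_\ell,K'-r\}$ and $\overline K=\min\{K_u,K'+r\}$, and returns
$$\widehat{\mathcal W}\in\arg\min_{\mathcal A\subset[M]:\ \underline K\le|\mathcal A|\le\overline K}\|\mathbf y-c(\mathcal A)\|^2.\tag{2}$$
As is implicit in [2], we assume that $m(\mathbf y,\cdot)$ has no ties for almost every $\mathbf y$.

We next restate the quantities in [2, Th. 1], suppressing their dependence on $(K,K')$. The numbers of initial MDs and FAs are
$$s=(K-\overline K)^+,\qquad s'=(\underline K-K)^+.$$
The pair $(K,K')$ is matched if $s=s'=0$. A list with $t$ additional MDs and $t'$ additional FAs has size $k_{t,t'}=K-s-t+s'+t'$. The ranges of the integers $t$ and $t'$ are
$$\begin{aligned}
\mathcal T&=\{t\ge0: s+t\le\min\{K,M-\underline K\}\},\\
\overline{\mathcal T}_t&=\{t'\ge0: s'+t'\le\min\{\overline K,M-K\},\ \underline K\le k_{t,t'}\le\overline K\},\\
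\mathcal T_t&=\{t'\in\overline{\mathcal T}_t:k_{t,t'}\ge1\}.
\end{aligned}$$

Both the bound in [2] and ours have the form
$$\epsilon_{\rm MD}=\tilde p+\sum_{K,K'=K_\ell}^{K_u}P_{\mathsf K_{\rm a}}(K)\sum_{t\in\mathcal T}\frac{s+t}{K}\min\{\pi_t,\xi\},\tag{3}$$
$$\epsilon_{\rm FA}=\tilde p+\sum_{K,K'=K_\ell}^{K_u}P_{\mathsf K_{\rm a}}(K)\sum_{t\in\mathcal T}\sum_{t'\in\mathcal T_t}\frac{s'+t'}{k_{t,t'}}\min\{\pi_{t,t'},\xi\}.\tag{4}$$
Here,
$$\tilde p=\mathbb P\big[\mathsf K_{\rm a}\notin[K_\ell:K_u]\big]+1-\mathbb E\left[\frac{M!}{M^{\mathsf K_{\rm a}}(M-\mathsf K_{\rm a})!}\right]+\mathbb E[\mathsf K_{\rm a}]\frac{\Gamma(n,nP/P')}{\Gamma(n)},$$
$$\xi=\min_{k\in[K_\ell:K_u]\setminus\{K'\}}\mathbb P[m(\mathbf y_0,K')>m(\mathbf y_0,k)],\qquad\mathbf y_0\sim\mathcal{CN}(\mathbf 0,1+KP').$$
The ratio of factorials is zero if $\mathsf K_{\rm a}>M$, and $\xi=1$ if $K_\ell=K_u$.

*Error-exponent terms.* Let $N_1=\binom{M-K-s'}{t'}$ and $N_2=\binom{K-s}{t}$, which are $e^{nt'R_1}$ and $e^{nR_2}$ in [2]. For $\rho,\rho_1\in(0,1]$ and $\lambda>0$, set
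$$A=1+t'P'\lambda,\quad\mu=\frac{\rho\lambda}{A},\quad B=1+tP'\mu,\quad a=\rho\ln A+\ln B,\quad b=\rho\lambda-\frac\mu B,$$
$$G(\lambda,\sigma)=N_1^{\rho\rho_1}N_2^{\rho_1}e^{-n\rho_1a}(1-\rho_1\sigma b)^{-n},\tag{5}$$
with $G=\infty$ if $\rho_1\sigma b\ge1$. Then
$$p_{t,t'}=\inf_{\rho,\rho_1,\lambda}G\big(\lambda,\,1+(s+s')P'\big),\qquad p_t=\sum_{t'\in\overline{\mathcal T}_t}p_{t,t'}.\tag{6}$$
Allowing $\rho\rho_1=0$ or $\lambda\le0$, as in [2], changes nothing. These choices give $G\ge1$, whereas $G\to1$ as $\rho_1\to0$.

*DT terms.* Let $\mathcal D_0=[s]$, $\mathcal E_0=[K+1:K+s']$, and $\mathbf y_{\mathcal S}=\mathbf z+c(\mathcal D_0)+c(\mathcal S)$. Define
$$\imath(\mathbf x;\mathbf y)=\ln\frac{\varphi_1(\mathbf y-\mathbf x)}{\varphi_{1+(s+t)P'}(\mathbf y)},\qquad\mathsf I_t=\min_{\mathcal S\subset[s+1:K],\,|\mathcal S|=t}\imath\big(c(\mathcal E_0)+c(\mathcal S);\mathbf y_{\mathcal S}\big),$$
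$$q_{t,t'}=\inf_\gamma\big(\mathbb P[\mathsf I_t\le\gamma]+N_1N_2e^{-\gamma}\big),\qquad q_t=\inf_\gamma\Big(\mathbb P[\mathsf I_t\le\gamma]+\sum_{t'\in\overline{\mathcal T}_t}N_1N_2e^{-\gamma}\Big).$$

The assertion of [2, Th. 1] is that (3) and (4) are achievable with
$$\pi_{t,t'}=\min\{p_{t,t'},q_{t,t'}\},\qquad\pi_t=\min\{p_t,q_t\}.\tag{7}$$

### B. Proposed Bound

Let $N=\binom Ks\binom{M-K}{s'}$ count the choices of initial errors. Given $(\rho,\rho_1)$, let $\lambda_0>0$ minimize $G(\cdot,1)$; the Appendix shows that it exists. Define
$$\hat p_{t,t'}=\inf_{\rho,\rho_1\in(0,1],\ \omega>0}\left\{G\big(\lambda_0,\,1+2\lambda_0\omega(s+s')P'\big)+N\frac{\Gamma(n,n\omega)}{\Gamma(n)}\right\}.\tag{8}$$

**Theorem 1 (Random-coding bound).** *The scheme above is an $(M,n,\epsilon_{\rm MD},\epsilon_{\rm FA})$ code, with $\epsilon_{\rm MD}$ and $\epsilon_{\rm FA}$ given by (3), (4), and*
$$\pi_{t,t'}=\min\{\hat p_{t,t'},\,Np_{t,t'},\,Nq_{t,t'}\},\qquad\pi_t=\min\Big\{\sum_{t'\in\overline{\mathcal T}_t}\pi_{t,t'},\ Nq_t\Big\}.\tag{9}$$

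*Proof:* See the Appendix. ∎

The terms (9) compare with (7) as follows.

i) For a matched pair, $N=1$. Hence (9) is at most (7).

ii) For a mismatched pair, (8) has the same counts $N_1,N_2$ as (6). It differs in that $\lambda$ is fixed to $\lambda_0$, the variance $(s+s')P'$ is multiplied by $2\lambda_0\omega$, and a tail term is added.

iii) If $\rho=\rho_1=1$, then $G(\lambda,1)=N_1N_2\big(1+(t+t')P'\lambda(1-\lambda)\big)^{-n}$. Thus $\lambda_0=1/2$, and the multiplier is $\omega$. If $1\le t=t'$, as for all terms with additional errors when $r=0$, the multiplier is at most $2\omega$ for every $(\rho,\rho_1)$. See Remark 1 in the Appendix.

iv) For $\omega>1$, the Chernoff bound shows that the tail term is at most $M^{s+s'}e^{-n(\omega-1-\ln\omega)}$. Take $n=19200$ and $M=2^{128}$, as in [2], and $s+s'\le10$. Then $\omega=1.35$ makes this term smaller than $10^{-30}$.

**Corollary 1 (Full search interval).** *If $r\ge K_u-K_\ell$, then [2, Th. 1] holds as stated. The bound for the joint decoder in [2, Cor. 4] also holds.*

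*Proof:* All pairs are matched. For the second claim, take $m(\mathbf y,k)=-k$, so that $\xi=1$ for $K'=K_\ell$ and $\xi=0$ otherwise. ∎

## IV. Discussion

### A. The Initial Errors

In [2, App. A], the initial MDs and FAs are taken to be $\mathcal D_0$ and $\mathcal E_0$. The error event is then covered using only lists that avoid $\mathcal D_0$ and contain $\mathcal E_0$. This covering fails.

For example, let $n=1$, $M=4$, $\mathcal W=\{1\}$, and $\underline K=\overline K=2$, so that $\mathcal E_0=\{2\}$. Take the codewords $(1,1,11,-10)$ and zero noise, so that $y=1$. The decoder returns $\{3,4\}$, which gives $t=t'=1$. Yet neither $\{2,3\}$ nor $\{2,4\}$ is closer to $y$ than the reference list $\{1,2\}$. All comparisons are strict, so this behavior has positive probability.

Relabeling the messages after decoding does not help, because $\mathbf z+c(\mathcal D_0)-c(\mathcal E_0)$ then loses the Gaussian law used in [2]. For instance, if $K=0$ and $\underline K=\overline K=1$, the initial FA is the codeword nearest to $\mathbf z$. Its distance from $\mathbf z$ tends to zero in probability as $M\to\infty$.

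### B. What Remains Open

The terms (7) are valid for a genie-aided decoder that is told to avoid $\mathcal D_0$ and include $\mathcal E_0$. This is what the argument in [2] establishes, and it follows here from (13). We do not know whether (7) is achievable for mismatched pairs without the genie.

Our replacement (8) is intended for $(s+s')P'\ll1$ and can be much weaker than (6) outside that regime. We have no comparable replacement for the DT terms, which carry the factor $N$. We have not re-evaluated the numerical results of [2].

## V. Conclusion

We gave a short analysis of the two-step receiver of [2]. It recovers the published terms whenever the search interval contains the number of active users. In the remaining case, it accounts for the decoder's choice of initial errors through a change in the interference variance and a tail term. Removing these two changes, and the factor $N$ in the DT terms, is an open problem.

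## Appendix: Proof of Theorem 1

We use two standard facts. The first follows by completing the square.

**Lemma 1 (Gaussian tilting).** *If $\mathbf g\sim\mathcal{CN}(\mathbf m,v)$, $C=1+\theta v>0$, and $f\ge0$, then*
$$\mathbb E\big[e^{-\theta\|\mathbf g\|^2}f(\mathbf g)\big]=C^{-n}e^{-\theta\|\mathbf m\|^2/C}\,\mathbb E[f(\tilde{\mathbf g})],\qquad\tilde{\mathbf g}\sim\mathcal{CN}(\mathbf m/C,v/C).$$

**Lemma 2 (Gaussian concentration [8, Th. 5.5]).** *If $\mathbf g\sim\mathcal{CN}(\mathbf 0,v)$ and $\phi:\mathbb C^n\to\mathbb R$ is $L$-Lipschitz with $\mathbb E[\phi(\mathbf g)]=0$, then $\mathbb E[e^{\phi(\mathbf g)}]\le e^{vL^2/4}$.*

For matched pairs, Lemma 2, Lemma 3(b), and Subsection D are not needed.

### A. An Error-Exponent Bound

**Lemma 3.** *For $i\in[N_2]$ and $j\in[N_1]$, let $\mathbf u_i\sim\mathcal{CN}(\mathbf 0,tP')$ and $\mathbf u_j'\sim\mathcal{CN}(\mathbf 0,t'P')$. Let $\mathbf w\sim\mathcal{CN}(\mathbf 0,\sigma)$, and let $h_{ij}:\mathbb C^n\to\mathbb R$ be identically distributed random $2R$-Lipschitz functions. Assume that $\mathbf w,\mathbf u_i,\mathbf u'_j,h_{ij}$ are independent for each fixed $(i,j)$. Set $\mathbf x_{ij}=\mathbf w+\mathbf u_i-\mathbf u_j'$ and*
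$$\Delta_{ij}=\|\mathbf w\|^2+h_{ij}(\mathbf w)-\|\mathbf x_{ij}\|^2-h_{ij}(\mathbf x_{ij}),\qquad Q=\mathbb P\Big[\max_{i,j}\Delta_{ij}\ge0\Big].$$
*For all $\rho,\rho_1\in(0,1]$:*

*(a) if $h_{ij}=0$, then $Q\le G(\lambda,\sigma)$ for every $\lambda>0$;*

*(b) if $\sigma=1$, then $Q\le G(\lambda_0,1+2\lambda_0R^2/n)$.*

*Proof:* Take $\lambda>0$ with $\rho_1\sigma b<1$. The indicator of the event is at most $\big(\sum_i(\sum_je^{\lambda\Delta_{ij}})^\rho\big)^{\rho_1}$. Apply Jensen's inequality given $\mathbf w$, and then given $(\mathbf w,\mathbf u_i)$. This yields
$$Q\le N_1^{\rho\rho_1}N_2^{\rho_1}\,\mathbb E\Big[\mathbb E\Big[\mathbb E\big[e^{\lambda\|\mathbf w\|^2-\lambda\|\mathbf x\|^2}f(\mathbf w,\mathbf x)\,\big|\,\mathbf w,\mathbf g\big]^\rho\,\Big|\,\mathbf w\Big]^{\rho_1}\Big],$$
where $\mathbf g=\mathbf w+\mathbf u_1$, $\mathbf x=\mathbf g-\mathbf u_1'$, and $f(\mathbf w,\mathbf x)=\mathbb E_h[e^{\lambda(h(\mathbf w)-h(\mathbf x))}]$ with $h=h_{11}$.

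Use Lemma 1 on $\mathbf x$, $\mathbf g$, and $\mathbf w$ in turn, with $\theta=\lambda$, $\theta=\mu$, and $\theta=-\rho_1b$. Then move the concave powers outside the tilted expectations by Jensen's inequality. We obtain
$$Q\le G(\lambda,\sigma)\,\mathbb E[f(\tilde{\mathbf w},\tilde{\mathbf x})]^{\rho\rho_1},\tag{10}$$
where, with $\nu=\sigma/(1-\rho_1\sigma b)$, the tilted vectors form the Markov chain
$$\tilde{\mathbf w}\sim\mathcal{CN}(\mathbf 0,\nu),\qquad\tilde{\mathbf g}\sim\mathcal{CN}\Big(\frac{\tilde{\mathbf w}}B,\frac{tP'}B\Big),\qquad\tilde{\mathbf x}\sim\mathcal{CN}\Big(\frac{\tilde{\mathbf g}}A,\frac{t'P'}A\Big).$$
Part (a) is the case $f=1$.

For (b), let $\sigma=1$ and $V=t'P'/A+tP'/(A^2B)$. The variance per coordinate of $\tilde{\mathbf x}$ is $\nu_x=V+\nu(AB)^{-2}$. Since $\partial_\lambda a=\rho V$ and $\partial_\lambda b=\rho(1-(AB)^{-2})$,
$$\partial_\lambda\ln G(\lambda,1)=n\rho\rho_1(\nu-\nu_x).\tag{11}$$
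If $t+t'>0$, this derivative is negative at $\lambda=0$. Moreover, $b$ increases without bound, so $G$ diverges at a finite $\lambda$. Hence a minimizer $\lambda_0>0$ exists. If $t=t'=0$, every $\lambda$ is a minimizer. In both cases, (11) gives $\nu_x=\nu$ at $\lambda=\lambda_0$.

At this value, $\tilde{\mathbf w}$ and $\tilde{\mathbf x}$ are jointly proper Gaussian, with equal variances and cross-covariance $\nu(AB)^{-1}\mathbf I_n$. Therefore $\mathbf m=(\tilde{\mathbf w}+\tilde{\mathbf x})/2$ and $\boldsymbol\delta=\tilde{\mathbf w}-\tilde{\mathbf x}$ are independent. The variance of $\boldsymbol\delta$ is $2\nu(1-(AB)^{-1})=2\nu b/(\rho\lambda_0)$. For fixed $h$ and $\mathbf m$, the function
$$\phi(\boldsymbol\delta)=\lambda_0\big(h(\mathbf m+\boldsymbol\delta/2)-h(\mathbf m-\boldsymbol\delta/2)\big)$$
is $2\lambda_0R$-Lipschitz. It is also odd, so its mean is zero. By Lemma 2,
$$\mathbb E[f(\tilde{\mathbf w},\tilde{\mathbf x})]^{\rho\rho_1}\le e^{n\eta},\qquad\eta=2\lambda_0\rho_1b\nu R^2/n.$$
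Finally, $(1-\rho_1b)(1-\eta)=1-\rho_1b(1+2\lambda_0R^2/n)$. If $\eta<1$, part (b) follows from (10) and $e^\eta\le(1-\eta)^{-1}$. If $\eta\ge1$, its right-hand side is infinite. ∎

**Remark 1.** At $\lambda_0$, we have $V=\nu(1-(AB)^{-2})\ge1-A^{-2}$. If $1\le t=t'$, we also have $\lambda_0V\le(A-1)/A+(A-1)/A^2=1-A^{-2}$. Hence $\lambda_0\le1$ in this case.

### B. Reduction to a Fixed Pair $(K,K')$

By the union bound, with probability at least $1-\tilde p$, the number of users lies in $[K_\ell:K_u]$, their messages are distinct, and no chosen codeword is replaced by $\mathbf 0$. On this event, $\mathbf y=c(\mathcal W)+\mathbf z$.

The fractions in (1) lie in $[0,1]$. At an additive cost of $\tilde p$, we may therefore feed the receiver with $c(\mathcal W)+\mathbf z$ and count errors only when the first two conditions hold. These two conditions do not involve the codebook or the noise. We thus fix $K\in[K_\ell:K_u]$ and relabel so that $\mathcal W=[K]$. Then $\mathbf y\sim\mathcal{CN}(\mathbf 0,1+KP')$, and the estimate equals $K'$ with probability at most $\xi$.

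Fix $K'$, and define $\widehat{\mathcal W}$ by (2) whether or not the estimate equals $K'$. Let this list have $s+\mathsf T$ MDs and $s'+\mathsf T'$ FAs. Its size is $k_{\mathsf T,\mathsf T'}\in[\underline K:\overline K]$. MDs lie in $\mathcal W$ and outside the list, and FAs lie in the list and outside $\mathcal W$. Hence $\mathsf T\in\mathcal T$ and $\mathsf T'\in\overline{\mathcal T}_{\mathsf T}$.

The fractions in (1) are the weights in (3) and (4), and an empty list has no FAs. An intersection of events is no more likely than either event. It therefore suffices to show that
$$\mathbb P[\mathsf T=t,\mathsf T'=t']\le\min\{\hat p_{t,t'},Np_{t,t'},Nq_{t,t'}\},\qquad\mathbb P[\mathsf T=t]\le Nq_t.$$

Call $J=(\mathcal D,\mathcal E)$ an *initial pattern* if $\mathcal D$ is an $s$-subset of $[K]$ and $\mathcal E$ is an $s'$-subset of $[K+1:M]$. There are $N$ such patterns. The list $([K]\setminus\mathcal D)\cup\mathcal E$ is admissible in (2) and has residual $\mathbf z+\mathbf v_J$, where $\mathbf v_J=c(\mathcal D)-c(\mathcal E)$.

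Suppose that $(\mathsf T,\mathsf T')=(t,t')$. Let $\mathcal S$ contain the $t$ largest indices among the MDs, and $\mathcal F$ the $t'$ largest among the FAs. The other errors form a pattern $J^*$ disjoint from $\mathcal S\cup\mathcal F$. By the optimality of $\widehat{\mathcal W}$,
$$\|\mathbf z+\mathbf v_{J^*}+c(\mathcal S)-c(\mathcal F)\|^2\le\|\mathbf z+\mathbf v_J\|^2\quad\text{for every pattern }J.\tag{12}$$

### C. A Fixed Initial Pattern

For $J=(\mathcal D,\mathcal E)$, put $\mathbf w=\mathbf z+\mathbf v_J$. Let $\mathcal B_{t,t'}(J)$ be the event that
$$\|\mathbf w+c(\mathcal S)-c(\mathcal F)\|\le\|\mathbf w\|$$
for some $t$-subset $\mathcal S$ of $[K]\setminus\mathcal D$ and some $t'$-subset $\mathcal F$ of $[K+1:M]\setminus\mathcal E$. We claim that
$$\mathbb P[\mathcal B_{t,t'}(J)]\le\min\{p_{t,t'},q_{t,t'}\},\qquad\mathbb P\Big[\bigcup_{t'\in\overline{\mathcal T}_t}\mathcal B_{t,t'}(J)\Big]\le q_t.\tag{13}$$

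Because $J$ is deterministic, we may take $J=(\mathcal D_0,\mathcal E_0)$. The bound $p_{t,t'}$ is Lemma 3(a) with $\sigma=1+(s+s')P'$, applied to the vectors $c(\mathcal S)$ and $c(\mathcal F)$.

Next, on $\mathcal B_{t,t'}(J)\cap\{\mathsf I_t>\gamma\}$, some pair $(\mathcal S,\mathcal F)$ satisfies
$$\imath\big(c(\mathcal E_0)+c(\mathcal F);\mathbf y_{\mathcal S}\big)\ge\imath\big(c(\mathcal E_0)+c(\mathcal S);\mathbf y_{\mathcal S}\big)>\gamma.$$
For a fixed pair, $\mathbf y_{\mathcal S}$ has density $\varphi_{1+(s+t)P'}$ and is independent of $c(\mathcal E_0)+c(\mathcal F)$. The exponential of the left-hand side thus has mean one. By Markov's inequality, each pair contributes at most $e^{-\gamma}$. Summing over the pairs gives $q_{t,t'}$, and summing also over $t'$ gives $q_t$. This proves (13).

Taking $J=J^*$ in (12) shows that $\{\mathsf T=t,\mathsf T'=t'\}\subset\bigcup_J\mathcal B_{t,t'}(J)$. A union bound over $J$ now yields $Np_{t,t'}$, $Nq_{t,t'}$, and $Nq_t$.

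### D. The Pattern Selected by the Decoder

Since the sets in (12) consist of the largest indices, $\mathcal S\subset[s+1:K]$ and $\mathcal F\subset[K+s'+1:M]$. They therefore range over only $N_2$ and $N_1$ possibilities, respectively.

Let $R^2=n\omega(s+s')P'$. Set $\bar{\mathbf v}_J=\mathbf v_J$ if $\|\mathbf v_J\|\le R$, and $\bar{\mathbf v}_J=\mathbf 0$ otherwise. Outside an event of probability at most $N\Gamma(n,n\omega)/\Gamma(n)$, we have $\bar{\mathbf v}_J=\mathbf v_J$ for all $J$. For each fixed $(\mathcal S,\mathcal F)$, define
$$h_{\mathcal S,\mathcal F}(\mathbf x)=\min_{J\text{ disjoint from }\mathcal S\cup\mathcal F}\big(2\operatorname{Re}\langle\mathbf x,\bar{\mathbf v}_J\rangle+\|\bar{\mathbf v}_J\|^2\big).$$
These functions are $2R$-Lipschitz and identically distributed. Each depends only on codewords outside $\mathcal S\cup\mathcal F$. Hence $\mathbf z$, $c(\mathcal S)$, $c(\mathcal F)$, and $h_{\mathcal S,\mathcal F}$ are independent.

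If $\bar{\mathbf v}_J=\mathbf v_J$ for all $J$, then (12) implies
$$\|\mathbf x\|^2+h_{\mathcal S,\mathcal F}(\mathbf x)\le\|\mathbf z\|^2+h_{\mathcal S,\mathcal F}(\mathbf z),\qquad\mathbf x=\mathbf z+c(\mathcal S)-c(\mathcal F).$$
Lemma 3(b) with $\mathbf w=\mathbf z$ gives
$$\mathbb P[\mathsf T=t,\mathsf T'=t']\le G\big(\lambda_0,\,1+2\lambda_0\omega(s+s')P'\big)+N\frac{\Gamma(n,n\omega)}{\Gamma(n)}.$$
The infimum over $\rho$, $\rho_1$, and $\omega$ is $\hat p_{t,t'}$, which completes the proof. ∎
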